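\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\num}{\sim_{\mathrm{num}}}
\begin{document}
\title{Surfaces with $c_1^2=9$ and $\chi\geq 4$ whose canonical\\
classes are numerically divisible by $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the minimal complex surfaces of general type with $c_1^2=9$
and $\chi\geq4$ whose canonical classes are numerically divisible by $3$.
This extends Murakami's structure theorem for $\chi=5$. The moduli space
has exactly eight connected components, all irreducible and unirational.
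Five of them have $\chi=4$, and their dimensions are $22$, $23$, $24$,
$24$, and $25$. We also show that a minimal surface of general type with
$c_1^2=9$ and canonical class divisible by $3$ exists precisely for
$1\leq\chi\leq7$.
\end{abstract}

\section{Introduction}

If the canonical class of a minimal surface of general type is three times
a class $L$, then $c_1^2\geq9$. In the extremal case $L^2=1$, one may hope
to determine the surface from the graded ring of $L$, as Catanese \cite{Ca}
did with the canonical ring for $c_1^2=p_g=1$. For divisibility by $2$, a
related problem, with $c_1^2=8$ and $p_g=4$, was solved by Oliverio
\cite{Ol} and Catanese--Liu--Pignatelli \cite{CLP}.

The closest earlier work is Murakami's paper \cite{Mu}. Its Theorems 1
and 2 say that if $c_1^2=9$, $\chi=5$, and the canonical class is divisible
by $3$ in integral cohomology, then the canonical model is a
$(6,10)$-complete intersection in $\PP(1,2,2,3,5)$, and that these
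surfaces form a unirational family of dimension $34$. The cases $\chi=7$
and $\chi=6$ lie in the ranges studied by Horikawa \cite{Ho} and Konno
\cite{Ko}, and we claim no novelty for the surfaces occurring there.

In this paper we treat the whole range $\chi\geq4$, assuming only
numerical divisibility. Our first theorem lists eight types of surfaces
(Theorem \ref{thm:structure}). Our second says that each type is an
irreducible, unirational, connected component of the moduli space
(Theorem \ref{thm:moduli}). The main new case is $\chi=4$, which, unlike
$\chi=5$, has five deformation types. One consists of weighted complete
intersections and three of free quotients of such. The general member of
the fifth is a cover of $\PP(1,2,3)$ of degree $6$ defined by a pure
spinor. We do not classify the surfaces with $\chi\leq3$, but we show
that they exist for $\chi=1,2,3$ (Proposition \ref{prop:geo}).

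We first bound the \'etale covers and prove that the graded ring of $L$ is
Gorenstein. For this we use a parity argument in the spirit of Mumford
\cite{Mum}, which replaces the computation with genus $3$ fibrations in
\cite{Mu}; for related arguments on pencils with one base point, see
\cite{MPP}. We then read off the ring from its restriction to a finite
scheme. Surfaces with torsion are treated by the method of Reid \cite{Re}.
The spinor variety has appeared before in the study of Gorenstein covers
of degree $6$, in the work of Dias \cite{Di}. The hardest point is that
certain special surfaces, for which the cover of degree $6$ is not
defined, give no further component. We prove this by a dimension estimate,
using Pinkham's deformations of negative weight \cite{Pi}, without writing
down their equations.

\medskip
{\sc Notation and Terminology}

We work over $\C$. Linear and numerical equivalence are written $\sim$ and
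$\num$, and $h^i(D)$ means $\dim H^i(\OO(D))$. The map defined by $|D|$ is
$\varPhi_{|D|}$. The torsion of a surface is that of $H^2(S,\Z)$. The
symbol $X_{d_1,\dots,d_c}$ denotes a weighted complete intersection of the
indicated degrees, $\omega$ without a subscript is a primitive cube root
of unity, and $m^+=\max(m,0)$.

\section{Some numerical restrictions}

Let $S$ be a minimal surface of general type with $K^2=9$,
$\chi=\chi(\OO_S)\geq4$, and $K\num3L$. Then $L^2=1$, and $L$ descends to
an ample Cartier divisor on the canonical model $X$. Let $S'\to S$ be a
connected \'etale cover of degree $n\geq1$, and let $L'$, $K'$ be the
pullbacks of $L$, $K$. The Riemann--Roch and vanishing theorems give
\begin{gather}
h^0(L')+h^0(K'-L')=n(\chi-1)+h^1(L'),\label{eq:rr1}\\
h^0(D)=n\bigl(\chi+j(j-3)/2\bigr)\qquad(D\num jL',\ j\geq4).\label{eq:rr2}
\end{gather}
We use two classical facts on a nef divisor $D$ such that
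$\varPhi_{|D|}$ has a two-dimensional image $Y\subset\PP^r$. First,
$D^2\geq2r-2$, and equality forces $\varPhi_{|D|}$ to be a base point free
double cover of a surface of minimal degree. Second, $h^0(2D)\geq3r$, and
equality forces $Y$ to have minimal degree. A surface of minimal degree
is a plane, a rational normal scroll (possibly a cone), or the Veronese
surface.

\begin{lemma}\label{lm:moving}
If an irreducible curve $F\subset S'$ has $F^2\geq0$ and $L'F=1$, then
$n=1$ and $F\num L$. Hence for $n\geq2$ and $D\num jL'$ with $j\geq1$, we
have $h^0(D)\leq j^2n/2+2$, and even $h^0(D)\leq jn/2+1$ if the image of
$\varPhi_{|D|}$ is not a surface.
\end{lemma}

Proof. Since $K'F=3$, the number $F^2$ is odd. The index theorem gives
$nF^2\leq1$ and the first assertion. If $|D|$ is composite with a pencil,
its general member contains at least $h^0(D)-1$ moving curves. Otherwise
the first fact above applies. \qed

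\begin{lemma}\label{lm:scroll}
If $n\geq2$, $M\num2L'$, and $h^0(M)\geq2n+1$, then the image of
$\varPhi_{|M|}$ is a surface which is not a rational normal scroll.
\end{lemma}

Proof. It is a surface by Lemma \ref{lm:moving}. Suppose that it is a
scroll of type $(a',a)$ with $a'\leq a$. Then $a+a'=h^0(M)-2\geq2n-1$. The
rulings give a Weil divisor $F$ on the canonical model of $S'$, with
sections $f_0,f_1$ vanishing on no common curve. The space $H^0(M)$ has a
basis $ef_0^if_1^{a-i}$, $e'f_0^if_1^{a'-i}$, where $e\in H^0(M-aF)$ and
$e'\in H^0(M-a'F)$. From $L'F\geq2$ and $L'M=2n$ we get $a=n$ and
$M\sim nF$. If $a'=n$, then $e'/e$ is constant, which is absurd. So
$a'=n-1$, and $f_0,f_1,e'$ are algebraically independent sections of $F$.
This gives $2n+1\geq\binom{n+2}{2}$, a contradiction. \qed

\begin{proposition}\label{prop:covers}
If $n\geq2$, then $\chi=4$, $n\leq3$, $h^0(L')=n$, and $h^1(L')=0$. In
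particular $q(S)=0$, the torsion of $S$ has order at most $3$, and every
connected \'etale cover of degree at least $2$ is regular and has no
torsion.
\end{proposition}

Proof. Suppose $\chi\geq5$. By (\ref{eq:rr1}) and Lemma \ref{lm:moving},
$4n\leq(n/2+2)+(2n+2)$. So $n=2$, and $h^0(L')=3$ or $h^0(K'-L')=6$. In
the former case $\varPhi_{|L'|}$ dominates $\PP^2$, so $h^0(2L')\geq6$.
Thus some $M\num2L'$ has $h^0(M)=6$. Since $M^2=8$, Lemma \ref{lm:scroll}
shows that the canonical model of $S'$ is a finite double cover of the
Veronese surface. As a double plane it has a branch curve of degree $12$.
Then $2\chi=11$, which is impossible.

So $\chi=4$. If $M\num2L'$ and $h^0(M)\geq2n+1$, then $h^0(2M)=6n$ forces
the image to be of minimal degree in $\PP^{2n}$, against Lemma
\ref{lm:scroll}. Hence $h^0(M)\leq2n$ for all such $M$, and
$n\leq h^0(L')\leq n/2+2$. The cases $(n,h^0(L'))=(2,3)$ and $(4,4)$ would
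give $h^0(2L')\geq6$ and $h^0(2L')\geq9$, respectively, so they do not
occur. Thus $h^0(L')=n\leq3$, and (\ref{eq:rr1}) gives $h^1(L')=0$. \qed

\begin{proposition}\label{prop:list}
Suppose that $S$ has no torsion, so that $K\sim3L$. Then $h^1(L)=0$, and
$(\chi,h^0(L),h^0(2L))$ is one of
\[
(7,2,4),\quad(6,2,3),\quad(5,1,3),\quad(4,1,2),\quad(4,0,3).
\]
\end{proposition}

Proof. Let $0\neq x\in H^0(L)$. Its divisor $C\subset X$ is an integral
curve of arithmetic genus $3$, and $\eta=L|_C$ has degree $1$. So
$h^0(\eta)\leq1$, $h^0(\eta^2)\leq2$, and $h^0(L)\leq2$. The map
$x\colon H^1(L)\to H^1(2L)=H^1(L)^*$ is skew-symmetric, hence of even
rank. Its kernel is the cokernel of $H^0(2L)\to H^0(\eta^2)$, of dimension
$h^0(\eta^2)-h^0(2L)+h^0(L)$. With (\ref{eq:rr1}) this gives
\begin{equation}\label{eq:parity}
h^0(\eta^2)\equiv\chi-1\pmod2.
\end{equation}

{\bf Case $h^0(L)=2$.} The pencil has one simple base point $p$, and
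$\eta=\OO_C(p)$. By (\ref{eq:parity}), the number $h^0(\eta^2)\in\{1,2\}$
is independent of $C$. If it is $1$, then $h^0(2L)=3$. If it is $2$, blow
up $p$, and let $E$ be the exceptional curve and $f$ the resulting
fibration over $\PP^1$. Then $f_*\OO(2E)$ is an extension of
$\OO_E(2E)=\OO(-2)$ by $\OO$, so $h^0(2L)=4$. In both cases
$H^0(2L)\to H^0(\eta^2)$ is onto for every $C$. Thus every non-zero $x$
gives an isomorphism $H^1(L)\to H^1(2L)$. Its determinant is a binary form
of degree $h^1(L)$ without zeros. So $h^1(L)=0$, and $\chi=6$ or $7$.

{\bf Case $h^0(L)=1$.} Here $h^0(2L)\leq1+h^0(\eta^2)\leq3$, so
$\chi\leq5$. If $\chi=4$, then $h^0(\eta^2)=1$ by (\ref{eq:parity}). For
both values of $\chi$ the assertion follows from (\ref{eq:rr1}).

{\bf Case $h^0(L)=0$.} Here $h^0(2L)\geq\chi-1\geq3$, and every moving
curve $F$ has $LF\geq2$ by Lemma \ref{lm:moving}. So $|2L|$ has no fixed
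curve on $X$ and is not composite with a pencil. Hence $h^0(2L)\leq4$ and
$\chi\leq5$. If $h^0(2L)=4$, then $9\leq h^0(4L)=\chi+2$, which is absurd.
The assertion again follows from (\ref{eq:rr1}). \qed

\medskip
In the situation of Proposition \ref{prop:list}, $H^1(jL)=0$ for all $j$.
By \cite{GW}, the ring $R=\bigoplus_jH^0(jL)$ is therefore Gorenstein,
with $\omega_R=R(3)$. The same holds for the covers in Proposition
\ref{prop:covers}. Suppose that two elements of degrees $d_1,d_2$ cut out
a finite scheme $Z$ on the canonical model. The quotient of $R$ by them is
$\bigoplus_jV_j$ with $V_j\subset H^0(\OO_Z(jL))$. By local duality there
is a linear form $\rho$ on $H^0(\OO_Z(aL))$, where $a=3+d_1+d_2$, such
that the pairing $\rho(vv')$ is perfect and
\begin{equation}\label{eq:dual}
V_{a-j}=V_j^{\perp}.
\end{equation}

\begin{lemma}\label{lm:ci}
Let $B$ be a $\C$-algebra of dimension $2$, and let
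$\bigoplus V_js^j\subset B[s]$ be a graded subalgebra with
$\dim V_j=1,0,1,1,2,1$ for $j=0,\dots,5$ and $V_j=B$ for $j\geq6$. If
$V_2$ and $V_3$ are spanned by units, this algebra is
\[
\C[a_2,a_3,a_4]/(a_3^2-a_2h,\ a_4^2-\kappa a_2^4),
\qquad 0\neq h\in\langle a_2^2,a_4\rangle,\ \kappa\in\C,\ \deg a_i=i.
\]
\end{lemma}

Proof. Take non-zero $a_2,a_3,a_4$ such that $a_4/a_2^2\in B$ has trace
zero. Two relations of the stated form hold, and $1,a_3,a_4,a_3a_4$ is a
basis over $\C[a_2]$. \qed

\section{Study of the map $\varPhi_{|2L|}$}\label{sec:map}

In this section $\chi=4$ and $S$ has no torsion. Thus $|2L|$ is a net or a
pencil. We begin with the net.

\begin{lemma}\label{lm:bpf}
If $h^0(L)=0$, then $|2L|$ has no base point.
\end{lemma}

Proof. We know that $\varPhi_{|2L|}$ dominates $\PP^2$ and has no fixed
curve on $X$. Since $h^0(4L)=6$, we have $R_4=S^2R_2$. If there is a base
point, the degree of $\varPhi_{|2L|}$ is $2$ or $3$.

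Suppose that it is $2$. The covering involution $\sigma$ of $S$ lifts to
an involution of $\OO(L)$. By the holomorphic Lefschetz formula,
$T(j)=\sum_i(-1)^i\mathrm{tr}(\sigma|H^i(jL))$ is an affine function of
the even integer $j$. The quotient is rational, so $T(0)=1-3=-2$. Since
$\sigma$ is a scalar on $R_2$, we have $T(2)=\pm3$ and $T(4)=6$. This
contradicts $T(0)+T(4)=2T(2)$.

Suppose that the degree is $3$, and take a general basis $y_0,y_1,y_2$ of
$R_2$. Then $Z=\{y_0=y_1=0\}$ consists of the base point $p$ and a general
fibre $Z_1$. Let $z_1,z_2$ be independent sections of $3L$ vanishing at
$p$, chosen independently of $Z$. By (\ref{eq:dual}),
$V_3=(y_2^2)^\perp$. Hence some $e\in R_3$ vanishes on $Z_1$ but not at
$p$. Then $ez_i\in y_0R_4+y_1R_4\subset\C[y_0,y_1,y_2]$, so $z_1/z_2$ is
constant on a general fibre. But $R_3\to V_3$ is injective, so $z_1,z_2$
are independent on $Z_1$. This is a contradiction. \qed

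\begin{proposition}\label{prop:666}
If $h^0(L)=0$, then $X=X_{6,6,6}\subset\PP(2,2,2,3,3,3)$.
\end{proposition}

Proof. By Lemma \ref{lm:bpf} and the Hilbert function, $R$ is free over
$\C[y_0,y_1,y_2]$ with generators of degrees $0,3,3,3,6,6,6,9$. So
$X\to\PP^2$ is a Gorenstein cover of degree $4$, and the direct image of
$\OO_X$ is $\OO\oplus\OO(-3)^3$. By the structure theorem for such covers
\cite{CE}, the systems $|2L|$ and $|3L|$ embed $X$ in $\PP^2\times\PP^2$,
and each fibre is a complete intersection of two conics. In particular
$S^2R_3$ surjects onto the functions on each fibre. Hence
$S^2R_3\to R_6/S^3R_2$ is onto, and its kernel is a net of conics
containing the pencil of each fibre. A base point $o$ of this net would
give $\PP^2\times\{o\}\subset X$, so there is none. The Gorenstein ring
$R/(y_0,y_1,y_2)$ of length $8$ is thus generated in degree $3$, and it is
the complete intersection defined by the net. \qed

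\medskip
Now let $h^0(L)=1$. Choose $x,y,z$ with $R_1=\langle x\rangle$,
$R_2=\langle x^2,y\rangle$, and $R_3=\langle x^3,xy,z\rangle$. We call $S$
\emph{ordinary} if $x,y,z$ have no common zero, and \emph{special}
otherwise. For the ordinary surfaces we need a lemma on algebras of
rank $6$.

Let $V=E\otimes F$ be the quadratic space obtained from two symplectic
planes, and let $A$ be a reduced $\C$-algebra. A \emph{framed algebra} is
a commutative associative $A$-algebra $A\oplus(A\otimes V)\oplus Aw$ with
the following properties. If $\ell$ denotes the coefficient of $w$, then
$\ell(vv')=(v,v')$ and $\ell(vw)=\ell(w^2)=0$ for $v,v'\in V$, and the
cubic form $\varPsi(v)=\ell(v^3)$ is trace-free.

The trace-free cubic forms make up $W\otimes S^3F^*$, where $W=S^3E^*$
carries an invariant symplectic form $\langle\ ,\ \rangle$. With
coordinates $\xi_0,\xi_1$ on $F$, write
\begin{gather*}
\varPsi=c_3\xi_0^3+c_4\xi_0^2\xi_1+c_5\xi_0\xi_1^2+c_6\xi_1^3,\\
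a=c_3,\quad a'=3c_6,\quad b=\langle c_4,\cdot\rangle,\quad
b'=\langle c_5,\cdot\rangle .
\end{gather*}

\begin{lemma}\label{lm:spinor}
For a suitable volume form on $W$, with associated isomorphism
$*\colon\bigwedge^2W^*\to\bigwedge^2W$, framed algebras correspond
bijectively to the solutions $\varPsi$ of
\begin{equation}\label{eq:spinor}
b(a)=b'(a)=b(a')=b'(a')=0,\qquad a\wedge a'=*(b\wedge b').
\end{equation}
The structure constants of the algebra $R(\varPsi)$ corresponding to
$\varPsi$ are polynomials in $\varPsi$.
\end{lemma}

Proof. Define $v\circ v'\in A\otimes V$ by
$(v\circ v',v'')=\ell(vv'v'')$, and put $\varPi(v,v')=\ell(vv'w)$. Then
\[
vv'=\varPi(v,v')+v\circ v'+(v,v')w,\qquad wv=\ell(w^2v)+\varPi v .
\]
The symmetry of $\ell((v_1v_2)(v_3v_4))$ says that the algebraic curvature
tensor
\[
(v_1\circ v_3,v_2\circ v_4)-(v_1\circ v_4,v_2\circ v_3)
\]
is, up to sign, the Kulkarni--Nomizu product of $\varPi$ with the metric.
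So its Weyl part vanishes, and $\varPi$ is determined by $\varPsi$. For
orthonormal $v,v'$, the identity $\ell((wv)(v'v'))=\ell((wv')(vv'))$
determines $\ell(w^2v)$. Then $w(vv)=(wv)v$ determines $w^2$.

The Weyl tensor has components in $S^4E$ and $S^4F$, and each of these
representations occurs once in $S^2(S^3E\otimes S^3F)$. Neither component
vanishes identically: a reflection interchanges them, and the form
$v_1^3-3v_1v_2^2$ in orthonormal coordinates has non-zero Weyl tensor.
Hence they are the corresponding transvectants. The $S^4F$-component
gives the first four equations of (\ref{eq:spinor}), together with
$3\langle c_3,c_6\rangle+\langle c_4,c_5\rangle=0$. The $S^4E$-component
says that $3c_3\wedge c_6-c_4\wedge c_5$ has zero primitive part. These
last two conditions together are the last equation of (\ref{eq:spinor}).

For the converse we may take $A=\C$. The equations (\ref{eq:spinor})
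define the cone of pure spinors of $\mathrm{Spin}_{10}$, which is
irreducible of dimension $11$. The solutions coming from algebras form a
closed subset. Take the algebra $\C^6$, a general linear form $\ell$ with
$\ell(1)=0$, and an isometry $V\simeq1^\perp/\C$. Changing the lift of
$V$ to $1^\perp$ adds an arbitrary multiple of the quadratic form to
$\varPsi$. So exactly one lift is trace-free, and it determines $w$. These
choices give a family of dimension $5+6=11$, so every solution occurs.
\qed

\medskip
From now on $A=\C[x,y,z]$, with weights $1,2,3$. A solution of
(\ref{eq:spinor}) is called \emph{graded} if $c_i\in A_i\otimes W$ for
all $i$.

\begin{proposition}\label{prop:ordinary}
If $S$ is ordinary, then $R=R(\varPsi)$ for a graded solution $\varPsi$,
and $z$ occurs in $a$. The graded solutions giving $S$ form a set of
dimension $11$.
\end{proposition}

Proof. The ring $R$ is free over $A$ with generators of degrees
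$0,4,4,5,5,9$. A generator $\ell$ of $\mathrm{Hom}_A(R,A)=R(9)$ gives a
unimodular form $\ell(rr')$. The generators $t_1,t_2$ of degree $4$ span
an isotropic plane. So do the generators $u_1,u_2$ of degree $5$, after
adding multiples of the $xt_i$. Taking the trace-free lift, we obtain a
framing with $\varPsi$ graded. If $z$ did not occur in $c_3$, all the
products $t_it_j$ would vanish modulo $(x,y)$, since the other terms have
coefficients of degrees $4$ and $8$. But the $t_i$ span
$H^0(\OO_Z(4L))$ for $Z=\{x=y=0\}$, so this is impossible.

Finally, the choices of $(x,y,z)$, of $\ell$, and of the graded isometry
depend on $6$, $1$, and $5$ parameters, while the group of graded
automorphisms of $R$ has dimension $1$. \qed

\section{Structure theorem}

It remains to treat surfaces with torsion. Let $S'\to S$ be the associated
cyclic cover, of degree $n=2$ or $3$. Let $X'$ be its canonical model and
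$R'=\bigoplus H^0(jL')$. By Proposition \ref{prop:covers}, $K'\sim3L'$ and
$h^0(2L')=2n$. The covering group acts on $R'$, and it acts freely
on $X'$.

\begin{lemma}\label{lm:z2}
If $n=2$, then $X'=X_{6,8}\subset\PP(1,1,2,3,4)$. Its equations are
invariant under the covering involution, which is one of
\[
\iota_\pm(x_0,x_1,a_2,a_3,a_4)=(x_0,\pm x_1,-a_2,-a_3,-a_4).
\]
\end{lemma}

Proof. By Lemma \ref{lm:moving}, the pencil
$R'_1=\langle x_0,x_1\rangle$ has no fixed curve on $X'$. Its base scheme
consists of two points, interchanged by the involution. The ring
$R'/(x_0,x_1)$ has the Hilbert function of Lemma \ref{lm:ci}, and the
stable lines $V_2$, $V_3$ are spanned by units. So $X'=X_{6,8}$.

Choose the generators and equations to be eigenvectors. We may multiply
the action on $R'_j$ by $(-1)^j$. The Lefschetz formula gives
$\mathrm{tr}\,R'_2=\pm\mathrm{tr}\,R'_1$ and $\mathrm{tr}\,R'_3=\pm1$. If
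$\mathrm{tr}\,R'_1=2$, these force $a_2$ and $a_3$ to be anti-invariant.
If $\mathrm{tr}\,R'_1=0$, they force $a_2$ to be anti-invariant, and we
choose the sign so that $a_3$ is too. Since $V_4$ is the regular
representation, $a_4$ is anti-invariant. The equations contain $a_3^2$ and
$a_4^2$, so they are invariant. \qed

\begin{lemma}\label{lm:z3}
If $n=3$, then $X'=X_9\subset\PP(1,1,1,3)$. Its equation is invariant
under the covering group, which is generated by
$\sigma(x_0,x_1,x_2,z)=(x_0,\omega x_1,\omega^2x_2,\omega z)$.
\end{lemma}

Proof. The net $|L'|$ dominates $\PP^2$ by Lemma \ref{lm:moving}. Its
fixed part on $X'$ is invariant, so it has degree divisible by $3$ and is
zero. An orbit of base points would use up all of $L'^2=3$, so there is
none. Thus $R'$ is free over $\C[x_0,x_1,x_2]$ with generators of degrees
$0,3,6$. Since $R'$ is Gorenstein, we can take these to be $1,z,z^2$. No
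curve in $\PP(1,1,1,3)$ is fixed pointwise, as it would meet $X'$. So the
characters of the $x_i$ are distinct, and that of $z$ is non-trivial. \qed

\begin{theorem}\label{thm:structure}
Let $S$ be a minimal surface of general type with $c_1^2=9$, $\chi\geq4$,
and $K\num3L$. Then $q(S)=0$, and $S$ is of exactly one of the following
types.
\[
\begin{array}{c|c|c|l}
\text{type}&\chi&\text{torsion}&\text{canonical model}\\ \hline
\mathrm{I}&7&0&X_{14}\subset\PP(1,1,2,7)\\
\mathrm{II}&6&0&X_{12}\subset\PP(1,1,3,4)\\
\mathrm{III}&5&0&X_{6,10}\subset\PP(1,2,2,3,5)\\
\mathrm{IV_a}&4&0&X_{6,6,6}\subset\PP(2,2,2,3,3,3)\\
\mathrm{IV_b}&4&0&\mathrm{Proj}\,R(\varPsi)\ \text{if $S$ is ordinary}\\
\mathrm{IV_c}&4&\Z/2&X_{6,8}/\iota_+,\quad X_{6,8}\subset\PP(1,1,2,3,4)\\
\mathrm{IV_d}&4&\Z/2&X_{6,8}/\iota_-,\quad X_{6,8}\subset\PP(1,1,2,3,4)\\
\mathrm{IV_e}&4&\Z/3&X_9/\sigma,\quad X_9\subset\PP(1,1,1,3)
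\end{array}
\]
Here type $\mathrm{IV_b}$ consists of the surfaces without torsion having
$\chi=4$ and $h^0(L)=1$, and $\varPsi$ is a graded solution of
$(\ref{eq:spinor})$. Every type contains surfaces with ample canonical
class. The canonical class is divisible by $3$ in $H^2(S,\Z)$ for all
types except $\mathrm{IV_e}$.
\end{theorem}

Proof. If there is no torsion and $R_1=\langle x_0,x_1\rangle$, then by
(\ref{eq:dual}) the ring $R/(x_0,x_1)$ is $\C[s^2,s^7]$ or $\C[s^3,s^4]$.
This gives types I and II. For $\chi=5$ there is no torsion by Proposition
\ref{prop:covers}, so \cite[Theorem 1]{Mu} applies; existence is shown
there too. The rest of the list follows from Propositions \ref{prop:list},
\ref{prop:666}, \ref{prop:ordinary} and Lemmas \ref{lm:z2}, \ref{lm:z3}.
In type $\mathrm{IV_e}$ we have $\det\sigma\neq1$. So $K-3L$ is a non-zero
element of the torsion group $\Z/3$, and $K$ is not divisible by $3$. In
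the other types the torsion has order prime to $3$.

Fermat equations give smooth examples of types I, II, and
$\mathrm{IV_e}$, and Bertini's theorem gives one of type $\mathrm{IV_a}$.
For $\iota_\pm$, the invariant sextics and the invariant octics have
finite disjoint base loci. The singular locus of $\PP(1,1,2,3,4)$ and the
fixed locus have dimension $1$. So the general invariant $X_{6,8}$ avoids
all these loci and is smooth. The invariants follow by adjunction.

For type $\mathrm{IV_b}$, let $\varSigma\subset\Aff^8$ be the cone over
the Segre variety $(\PP^1)^3$. Its coordinates are $z$, $t_i=zs_i$,
$u_i=zs_js_k$, and $w=zs_1s_2s_3$, where $\{i,j,k\}=\{1,2,3\}$, and we
give them weights $3,4,5,6$. Then $\omega_\varSigma=\OO(-9)$. Cut
$\varSigma\times\Aff^2_{x,y}$ by general forms of degrees $4$, $5$, $6$.
The base loci of the three systems are
\[
x=y=t_i=0,\qquad x=yz=u_i=0,\qquad x=y=z=w=0 .
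\]
Each is a union of coordinate planes and lines, on which the other two
forms vanish simultaneously only at the origin. The singular plane
$\{0\}\times\Aff^2$ is also met only at the origin. So away from its
vertex the resulting cone is smooth, and $\C^*$ acts freely there. We
obtain a smooth surface with $K\sim3L$ ample, $q=0$, and
$h^0(jL)=1,2,3,13$ for $j=1,2,3,6$. Hence $\chi=4$ and $K^2=9$. On this
surface $x=y=z=0$ would force successively $t_i=0$, $u_i=0$, and $w=0$,
so $x,y,z$ have no common zero.

Such a surface has no torsion. Indeed, the only type with torsion,
$K\sim3L$, and $h^0(L)=1$ is $\mathrm{IV_d}$. There
$(x,y,z)=(x_0,x_1^2,x_1a_2)$, and these have a common zero. \qed

\section{Special surfaces}

This section proves the following estimate.

\begin{proposition}\label{prop:special}
The special surfaces of type $\mathrm{IV_b}$ form a locus of dimension at
most $22$ in the moduli space.
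\end{proposition}

Let $S$ be special, and put $P=\C[x,y]$ and $\bar R=R/(x,y)$. The scheme
$Z=\{x=y=0\}$ has length $2$, and $\dim V_j=1,0,0,1,2,2,1,2,2,\dots$. The
element $z|_Z$ is neither zero nor a unit, and $\rho(z^2)=0$ by
(\ref{eq:dual}). Hence $\OO_Z=\C[\epsilon]/(\epsilon^2)$, and
$V_6=\ker\rho$ is spanned by a unit. For a suitable generator $s$ of
$\OO_Z(L)$ we obtain
\[
\bar R=\varLambda\oplus
\epsilon\langle s^3,s^4,s^5,s^7,s^8,\dots\rangle,\qquad
\varLambda=\C[s^4,s^5,s^6,s^7].
\]
The second summand is the canonical module of $\varLambda$. Thus $R$ is a
deformation over $P$ of one fixed ring. A derivation of $\bar R$ of degree
$-j$ is $s^{-j}$ times a combination of $s\partial_s$,
$\epsilon\partial_\epsilon$, and $\epsilon s\partial_s$. Applying it to
$s^4,\dots,s^7,\epsilon s^3$, we find that
\begin{equation}\label{eq:der}
\mathrm{Der}(\bar R)_{\leq0}=
\langle s\partial_s,\epsilon\partial_\epsilon\rangle .
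\end{equation}

Consider the commutative associative multiplications on the basis
$\{\epsilon^ks^l\}$ that differ from that of $\bar R$ by terms lowering
$l$. We take them up to changes of basis by terms lowering $l$. As in
\cite{Pi}, they have a fine moduli scheme $\BB$. Indeed, choose a bigraded
complement to the coboundaries. By (\ref{eq:der}) and induction on the
drop in $l$, each class has a unique representative in this complement.
The coefficient of $\epsilon^ks^l$ in the product of $\epsilon^{k'}s^{l'}$
and $\epsilon^{k''}s^{l''}$ is a function on $\BB$ of bidegree
\[
(n,e)=(l'+l''-l,\ k-k'-k''),\qquad n>0,\quad -2\leq e\leq1 .
\]
The tangent space at the origin is the finite-dimensional space
$T^1(\bar R)_{<0}$, so $\BB$ is affine of finite type. The ring $R$
corresponds to a map $\phi\colon\mathrm{Spec}\,P\to\BB$ respecting the
degree $n$.

We shall use Buchweitz's formula \cite{Bu}. Let $\varGamma$ be a numerical
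semigroup of positive genus with generators $g_i$, and let its binomial
relations have degrees $d_j$ and exponent vectors $r_j$. Then for $m>0$,
\begin{equation}\label{eq:buch}
\dim T^1(\C[\varGamma])_{-m}=\#\{i:g_i-m\notin\varGamma\}
-\mathrm{rank}\{r_j:d_j-m\notin\varGamma\}-1 .
\end{equation}

\begin{lemma}\label{lm:gens}
The ring $\OO(\BB)$ is generated by functions
$q_1,q_2,\lambda_1,\lambda_2,\mu$ of bidegrees
$(1,-2),(2,-2),(1,-1),(2,-1),(3,-1)$, and by functions $c_i$ with $e\geq0$
and $(n,e)\neq(1,0)$. On the subscheme $\BB_-=\{c_i=0\}$ we have
$\lambda_2\mu=\mu^2=0$. The subscheme $\{c_i=\mu=0\}$ is $\Aff^4$. The
algebra $R_v$ at a point $v=(q_1,q_2,\lambda_1,\lambda_2)$ of this
$\Aff^4$ is generated over $\varLambda$ by
\[
z=\epsilon s^3+\lambda_1s^2+\lambda_2s,\qquad
t=\epsilon s^4-\lambda_1s^3,\qquad u=\epsilon s^5-\lambda_2s^3,
\]
where
$\epsilon^2=q_1s^{-1}+q_2s^{-2}-6\lambda_1\lambda_2s^{-3}-\lambda_2^2s^{-4}$.
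\end{lemma}

Proof. Let the $c_i$ be the minimal generators with $e\geq0$. A first
order deformation of bidegree $(1,0)$ is a deformation of degree $-1$ of
the pair $(\varLambda,\omega_\varLambda)$. It is trivial, by
(\ref{eq:buch}) and
$\mathrm{Ext}^1(\omega_\varLambda,\omega_\varLambda)=0$.

Grade the universal algebra over $\BB_-$ by $k$, giving functions the
degree $-e$. Its part of degree $0$ is $\varLambda$. After inverting $s$,
it becomes a quadratic extension of $\OO(\BB_-)[s^{\pm1}]$, with a
trace-free generator $\epsilon$ satisfying
$\epsilon^2=\sum_{i\geq1}q_is^{-i}$. The algebra itself is spanned by
$\varLambda$, the $\epsilon s^l$ with $l\geq7$, and unique elements
\begin{gather*}
z=\epsilon s^3+\lambda_1s^2+\lambda_2s,\qquad
t=\epsilon s^4+\mu_1s^3+\mu_2s^2+\mu s,\\
u=\epsilon s^5+\nu_2s^3+\nu_3s^2+\nu_4s .
\end{gather*}
The absence of $\epsilon s^6$ from $zt,t^2,zu,tu,u^2$ gives
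$\mu_1=-\lambda_1$, $\mu_2=0$, $\nu_2=-\lambda_2$, $\nu_3=-\mu$, and
$\nu_4=0$. Comparing the coefficients of $s^3,s^2,s$ in $z^2$ gives
\[
q_3=-6\lambda_1\lambda_2,\qquad q_4=-\lambda_2^2-2\lambda_1\mu,\qquad
q_5=2\lambda_2\mu ,
\]
and the absence of negative powers gives $q_i=0$ for $i>6$. From $zt$ we
get $q_5=-2\lambda_2\mu$ and $q_6=\mu^2$, and from $t^2$ we get
$q_6=-3\mu^2$. Hence $\lambda_2\mu=\mu^2=0$, and the other products impose
nothing further. The assertions follow from the universal property
of $\BB$. \qed

\begin{lemma}\label{lm:nozero}
For a special surface, the pullbacks of $q_1,q_2,\lambda_1,\lambda_2$ by
$\phi$ have no common zero outside the origin.
\end{lemma}

Proof. Let $\xi\neq0$ be a common zero. The limit of $\phi(\xi)$ under the
action of $\C^*$ with weights $n+3e$ lies in $\BB_-$ and has the same
coordinate $\mu$. So $\mu$, and hence every function with $e<0$, vanishes
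at $\phi(\xi)$. Let $h=x$ or $h=y-\kappa x^2$ vanish at $\xi$. In $R/(h)$
the basis elements $\epsilon s^l$ span an ideal $J$ with $J^2=0$. Since
the curve $C=\{x=0\}$ is integral, $h\neq x$.

The curve $D\subset X$ defined by $(h,J)$ is Cohen--Macaulay with Hilbert
polynomial $j-2$. So it is integral of arithmetic genus $3$, and
$D\neq C$. By \cite{AV}, its reflexive ideal generates an invertible ideal
$\OO_S(-\tilde D)$ with the same cohomology. Thus $L\tilde D=1$ and
$p_a(\tilde D)=3$. It follows that $\tilde D^2=1$ and $\tilde D\num L$. As
$S$ has no torsion, this contradicts $h^0(L)=1$. \qed

\medskip
For $v\in\Aff^4$, let $N_v\subset T_v\BB$ be the common kernel of
$dq_1,dq_2,d\lambda_1,d\lambda_2$, so that
$T_v\BB=T_v\Aff^4\oplus N_v$. Three kinds of points $v\neq0$ are fixed by
a one-dimensional torus, which then grades $R_v$ and $N_v$.

\begin{lemma}\label{lm:weights}
The weights of $N_v$, with multiplicities, are contained in the following
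lists:
\[
\begin{array}{c|c|c|l}
&v&\text{weight}&\text{list}\\ \hline
(\mathrm a)&(q_1,0,0,0)&\alpha=2n+e&4,5,6,6,7,8,9,10,11\\
(\mathrm b)&(0,q_2,\lambda_1,0)&\beta=n+e&2,2,3,4,4,5,6,6,8\\
(\mathrm c)&(0,0,0,\lambda_2)&\gamma=n+2e&2,3,4,5,6,7,8,9,10
\end{array}
\]
In case $(\mathrm b)$ we have $N_v=T^1(R_v)_{\leq-2}$, and the whole list
occurs. If moreover $\lambda_1=0$, the weights with $e$ even are
$2,3,4,6,8$. In case $(\mathrm c)$, $d\mu$ vanishes on $N_v$. Over
$\{q_1=0\}\setminus\{0\}$, the spaces $N_v$ form a vector bundle $N$ of
rank $9$.
\end{lemma}

Proof. The algebra $R_v$ is graded by $2l-k$, $l-k$, and $l-2k$,
respectively. We claim that $T_v\BB\to T^1(R_v)$ is injective in each
weight $m\geq2$. A vector in the kernel is the coboundary of a linear map
lowering the weight by $m$. Such a map lowers $l$, except possibly for
terms $s^l\mapsto\epsilon s^l$ in case (c) with $m=2$. Those terms would
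form a derivation of $\bar R$, and they vanish by (\ref{eq:der}). This
proves the claim.

By Lemma \ref{lm:gens}, the coordinates $\mu$ and $c_i$ have weight at
least $2$, except for $\mu$ in case (c), where it has weight $1$. A vector
of $N_v$ of weight $1$ is then tangent to $\BB_-$, and it vanishes because
$\lambda_2\mu=0$ there. It remains to compute $T^1(R_v)$.

In case (a), $R_v$ is the semigroup ring of $\langle5,7,8,9\rangle$. With
$s_4=s^4$, its relations are $t^2=zu$, $z^3=ts_4$, $s_4^2=tu$,
$s_4u=z^2t$, and $u^2=z^2s_4$, when $q_1=1$. Formula (\ref{eq:buch}) gives
the weights $1,2,\dots,11$, with $6$ occurring twice. The weights $2$ and
$3$ are taken by $T_v\Aff^4$.

In case (c), $R_v$ is generated by $z$ and $s^5$, of weights $1$ and $5$.
It is an $A_9$ singularity, and $T^1$ has weights $2,\dots,10$.

In case (b), put $\theta=\epsilon s$. Then $\theta^2=q_2$,
$z=(\theta+\lambda_1)s^2$, and $t=(\theta-\lambda_1)s^3$. If
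$q_2\neq\lambda_1^2$, Lemma \ref{lm:ci} applies. Its equations admit no
derivation of degree $\leq-2$. So with $h_j=\dim(R_v)_j$ and $m\geq2$,
\[
\dim T^1_{-m}=h_{6-m}+h_{8-m}-h_{2-m}-h_{3-m}-h_{4-m},
\]
which gives the list. For every $q_2\neq0$, the ring $R_v$ defines a
reduced quasi-homogeneous Gorenstein curve with two branches, $\delta=6$,
and embedding dimension at most $4$. It is unobstructed and smoothable by
the Pfaffian structure theorem \cite{BE}. So $\dim T^1$ equals the Milnor
number $11$ by \cite{Gr}. Semicontinuity in each degree now gives the same
list for $q_2=\lambda_1^2$. A deformation lowering $l-k$ by at least $2$
lowers $l$, so $N_v=T^1_{\leq-2}$.

At $v_0=(0,1,0,0)$ the equations are $t^2-zu$ and $u^2-z^4$. A basis of
$N_{v_0}$ is obtained by adding $1,z,z^2,u$ to the first equation, or
$1,z,t,z^2,zt$ to the second. This gives the parities. For $v$ near $v_0$
with $q_1=0$, the algebra $R_v$ is filtered by $l-k$, and its associated
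graded ring is a complete intersection in $z,t,u$. The same nine
perturbations give tangent vectors at $v$ that are independent modulo
$T_v\Aff^4$. By semicontinuity, $\dim N_v\geq9$ on $\{q_1=0\}$. Each
non-zero point of this set specializes under the torus to one of kind (b)
or (c), so equality holds. \qed

\medskip
Let $\mathcal E$ be the scheme of maps $\mathrm{Spec}\,P\to\BB$ respecting
$n$. Let $\pi\colon\mathcal E\to\Aff^6$ record the pullbacks of
$(q_1,q_2,\lambda_1,\lambda_2)$. For a map $\phi_0$ with values in
$\Aff^4$, let $d(\phi_0)$ be the dimension of the Zariski tangent space at
$\phi_0$ to the fibre of $\pi$.

\begin{lemma}\label{lm:five}
For $(\kappa,\kappa')\neq(0,0)$, the following bounds hold:
\[
\begin{array}{c|c|c}
\text{Case}&\phi_0&\text{bound for }d(\phi_0)\\ \hline
1&(x,y,0,0)&20\\
2&(x,0,0,y)&20\\
3&(0,y,0,x^2)&22\\
4&(0,\kappa x^2,\kappa'x,y)&22\\
5&(0,y+x^2/4,x/2,0)&21
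\end{array}
\]
\end{lemma}

Proof. Give $x,y$ the bidegrees making $\phi_0$ bihomogeneous; both have
$e<0$. Let $M\subset P\partial_\mu\oplus\bigoplus P\partial_{c_i}$ be the
module of solutions of the equations of $\BB$ linearized along $\phi_0$.
We assign to $p\,\partial_c$ the bidegree of $c$ minus that of $p$. As a
kernel of a map of free $P$-modules, $M$ is free, and its fibre at any
$\xi\neq0$ injects into $N_{\phi_0(\xi)}$. Take a bihomogeneous basis of
$M$. Its members have $e\geq-1$, and a member of bidegree $(n,e)$
contributes $\dim P_n=(\lfloor n/2\rfloor+1)^+$ to $d(\phi_0)$. In Cases
1--4, we restrict to the two coordinate axes. The weights of the basis are
then taken, without exceeding the multiplicities, from two of the lists in
Lemma \ref{lm:weights}.

{\bf Case 1.} Here $n=\alpha-\beta$. At most two members have
$\alpha\leq5$, and each contributes at most $2$. The others have
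$\beta\geq3$, because $2\beta-\alpha=e\geq-1$. Put $\beta'=\beta$ if $n$
is even and $\beta'=\beta+1$ if $n$ is odd. By the parities in Lemma
\ref{lm:weights}, the values $\beta'$ of these members are taken from
$4,4,5,5,6,7,8$. Their values $\alpha$ are taken from $6,6,7,8,9,10,11$.
The contribution is $(\alpha-\beta')/2+1$, and this expression is
non-negative for every pair from the two lists. Hence
$d\leq4+(57-39)/2+7=20$.

{\bf Case 2.} Here $n=(2\alpha-\gamma)/3$ and $n\equiv\gamma\pmod2$. The
contribution is $(2\alpha-\gamma)/6+1$, less $1/2$ if $\gamma$ is odd.
This is non-negative for every pair, so $d\leq(132-54)/6+9-2=20$.

{\bf Cases 3 and 4.} Here $n=2\beta-\gamma$. Since $d\mu$ vanishes at the
point of kind (c), each member involves some $\partial_{c_i}$. So
$e\geq0$, that is, $\beta\leq\gamma$. The contribution is
\[
(\beta-\lceil\gamma/2\rceil+1)^+\leq
(\beta-4)^++\bigl(\min(4,\gamma)-\lceil\gamma/2\rceil+1\bigr).
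\]
Both terms on the right are non-negative, and their sums over the lists
are $9$ and $13$. Hence $d\leq22$.

{\bf Case 5.} We have $d=h^0(\phi_0^*N)$ on the stack $\PP(1,2)$. The maps
to $\{q_1=0\}$ that vanish only at the origin form a connected family. So
the Euler characteristic of $\phi_0^*N$ can be computed in Case 3, where
it is $\sum(\beta-\lceil\gamma/2\rceil+1)=40-29+9=20$. It suffices to show
that $h^1(\phi_0^*N)\leq1$.

Put $r=\epsilon s-x/2$, so that $r(r+x)=y$. Take as generators
$z=(r+x)s^2$, $t=rs^3$, $\tilde u=rs^4$, $s_4=s^4$, and $s_5=s^5$. Put
$Y=y+x^2$ and $m=Y\tilde u-xys_4=r^3s^4$. Where $y\neq0$, the family is
the complete intersection of
\begin{gather*}
F_4=z^2-Ys_4-x\tilde u,\qquad F_5=zt-ys_5,\\
F_6=zm-yt^2,\qquad G=\tilde u^2+xs_4\tilde u-ys_4^2 .
\end{gather*}
Define two first order deformations by $\delta F_4=\delta F_5=0$ and
\[
f\colon(\delta F_6,\delta G)=(xyY,\ yz),\qquad
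g\colon(\delta F_6,\delta G)=(0,\ y^3).
\]

We claim that they extend across $y=0$. Near that point the ideal is
generated by $F_4$, the $2\times2$ minors of the first factor below, and
the two entries of the product
\[
\begin{pmatrix}z&s_5&t^2\\ y&t&m\end{pmatrix}
\begin{pmatrix}-s_4(\tilde u-xs_4)\\ -x^2s_5\\ s_4\end{pmatrix}.
\]
Indeed, these five elements are the Pfaffians of a skew $5\times5$ matrix,
and at $y=0$ they define, with $F_4$, a curve having the Hilbert series of
the fibre. Any perturbation of the entries is therefore flat \cite{BE}.
The second entry of the product is $x^2Q$, where $Q=s_4\tilde u-s_5t$, and
\[
y^2Q=-xYG-mF_4+ytF_5+zF_6 .
\]
So perturbing the entry $t^2$ by a constant gives $-f/(xY)$, and
perturbing the first entry of the column gives $-g/(x^3Y)$. This proves
the claim.

The equations $F_6$ and $G$ have degree $10$. Thus $f$ and $g$ define maps
$\OO(5)\to\phi_0^*N$ and $\OO(4)\to\phi_0^*N$, of weights $\beta=6$ and
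$8$. At a general point they generate the module $T^1$. So $\phi_0^*N$ is
generically spanned by the products of $f$ with $1,z,t,s_4,\tilde u$ and
of $g$ with $1,z,t,s_4,\tilde u,s_5,s^6,\epsilon s^7$. The last product is
a map from $\OO(-3)$, and all the others are maps from sheaves $\OO(j)$
with $j\geq-2$. Since $h^1(\OO(-3))=1$ and $h^1(\OO(j))=0$ for $j\geq-2$,
we obtain $h^1(\phi_0^*N)\leq1$. \qed

\medskip
Proof of Proposition \ref{prop:special}. Let $\phi\in\mathcal E$ come from
a special surface. For positive numbers $d_x,d_y$, let $\C^*$ act on the
coefficient of $x^iy^j$ in a coordinate of bidegree $(n,e)$ with weight
proportional to $id_x+jd_y+e$. Choose $(d_x,d_y)$ from the table below. In
the third row, first change the coordinate $y$ so that $q_2=y$.
\[
\begin{array}{l|c|c|c}
\text{stratum of }\Aff^6&\text{dimension}&(d_x,d_y)&\text{Case}\\ \hline
q_1\neq0,\ q_2\notin\C x^2&6&(2,2)&1\\
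q_1\neq0,\ q_2\in\C x^2&5&(2,1)&2\\
q_1=\lambda_1=0,\ q_2\notin\C x^2&4&(1/2,2)&3\\
q_1=0,\ q_2\in\C x^2&4&(1,1)&4\\
q_1=0,\ \lambda_1\neq0,\ q_2\notin\C x^2&5&(1,2)&5
\end{array}
\]
All coefficients of $\mu$ and of the $c_i$ have positive weight. The limit
$\phi_0$ of $\phi$ exists, and by Lemma \ref{lm:nozero} it is, up to an
automorphism of $P$, the map of the indicated case of Lemma \ref{lm:five}.
By semicontinuity, the fibre of $\pi$ has dimension at most $d(\phi_0)$ at
$\phi$. Adding the dimension of the stratum, we see that the maps $\phi$
coming from special surfaces form a set of dimension at most $26$.

The graded automorphisms of $P$ and the two-dimensional torus acting on
$\bar R$ give a group of dimension $5$ acting on this set. It does not
change the surface, and its stabilizers have dimension $1$. So the locus
in the moduli space has dimension at most $26-4=22$. \qed

\section{Moduli space}

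\begin{lemma}\label{lm:lower}
Every irreducible component of the moduli space passing through a surface
of type $\mathrm{IV_b}$ has dimension at least $23$.
\end{lemma}

Proof. Put $t^i=\dim T^i(R)_0$. Every component of the space of
deformations of $R$ of degree $0$ has dimension at least $t^1-t^2$. This
space maps to the moduli space with finite fibres, since $L$ and $R$ are
determined by the surface. The ring $R$ is normal and is a local complete
intersection away from the vertex $\mathfrak m$. So for $i\leq2$ we have
$T^i(R)=\mathrm{Ext}^i(\varOmega_R,R)$, and $T^i(R)_0$ is dual to
$H^{3-i}_{\mathfrak m}(\varOmega_R)_3$.

The space $(\varOmega_R)_3$ has basis $x^2dx$, $y\,dx$, $x\,dy$, $dz$. It
contains no torsion element: by contraction with the Euler field, such an
element would be a multiple of $x\,dy-2y\,dx=x^3d(y/x^2)$. The sheaf on
$X$ associated to $\varOmega_R(3)$ is an extension of $\omega_X$ by
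$\varOmega_X\otimes\omega_X$. The latter has Euler characteristic
$2K^2-10\chi=-22$, as in the smooth case (see \cite{BW}). Comparing this
sheaf with $(\varOmega_R)_3$ gives
\[
t^0-t^1+t^2=(-22+4)-4=-22 .
\]
Since $t^0=1$, we obtain $t^1-t^2=23$. \qed

\begin{theorem}\label{thm:moduli}
The moduli space of the surfaces in Theorem \ref{thm:structure} has
exactly eight connected components, one for each type. They are
irreducible and unirational, of the following dimensions:
\[
\begin{array}{cccccccc}
\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV_a}&\mathrm{IV_b}&
\mathrm{IV_c}&\mathrm{IV_d}&\mathrm{IV_e}\\ \hline
56&44&34&22&23&24&24&25
\end{array}
\]
The ordinary surfaces are dense in the component of type $\mathrm{IV_b}$.
\end{theorem}

Proof. Every divisor $D\num L$ has $h^1(D)=0$, so the numbers $h^0(D)$ are
invariant under deformation. Together with $\chi$ and the torsion, they
distinguish the eight types. So each type is open and closed.

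Type III is \cite[Theorem 2]{Mu}. Each of the types I, II,
$\mathrm{IV_a}$, $\mathrm{IV_c}$, $\mathrm{IV_d}$, $\mathrm{IV_e}$ is the
image of an open subset of a vector space of equations, so it is
irreducible and unirational. The ideals depend on $84,60,39,37,37,31$
parameters, respectively. The groups of coordinate changes commuting with
the covering group have dimensions $28,16,17,13,13,6$ modulo $\C^*$. Their
stabilizers are finite, and the dimensions follow.

For type $\mathrm{IV_b}$, consider the graded solutions $\varPsi$ for
which $\C^*$ acts freely on $\mathrm{Spec}\,R(\varPsi)$ away from the
vertex and the quotient has at most rational double points. They form an
open set. Each has $\omega_{R(\varPsi)}=R(\varPsi)(3)$, and it defines an
ordinary surface by the last paragraph of the proof of Theorem
\ref{thm:structure}. By Proposition \ref{prop:ordinary}, this open set
maps onto the ordinary locus with fibres of dimension $11$.

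We count the solutions of (\ref{eq:spinor}) in which $z$ occurs in $a$,
according to the rank of $a\in A_3\otimes W$. The equations are invariant
under $\mathrm{SL}(W)$, and $\dim A_j=1,1,2,3,4,5,7,8,10$ for
$j=0,\dots,8$. Below, $z'$ denotes an element of
$z+\langle xy,x^3\rangle$.

{\bf Rank 1.} There are $6$ parameters for $a$, and we may write
$a=(z',0,0,0)$. The conditions $b(a)=b'(a)=0$ leave $12+15$ parameters.
Modulo $z'$, the vectors $b$ and $b'/x$ are triples of quadratic forms in
$x^2,y$, and they must be proportional. Among the $18$ parameters of such
pairs, the proportional ones have $10$, $9$, or $8$, according as the
common primitive vector has degree $2$, $1$, or $0$. Finally $a'$ has at
most $7$ parameters. The total is at most $6+27-8+7=32$.

{\bf Rank 2.} There are $10$ parameters for $a$, and we may write
$a=(z',h,0,0)$ with $0\neq h\in\langle xy,x^3\rangle$. The conditions
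$b(a)=b'(a)=0$ leave $9+12$ parameters. The further condition
$b_3b_4'-b_4b_3'\in(z',h)$ is non-trivial, because $x^9$ and $xy^4$ are
not both in this ideal. The vector $a'$ is determined up to $A_3a$. The
total is at most $10+21-1+3=33$.

{\bf Rank 3.} There are $12$ parameters for $a$, and we may write
$a=(z,xy,x^3,0)$. The ideal $(z,xy,x^3)$ has dimensions $8$ and $9$ in
degrees $7$ and $8$. So the triples $(a,b,b')$ with $b(a)=b'(a)=0$ form a
vector bundle of total dimension $12+8+11=31$. Over each triple, the set
of solutions $a'$ is empty or is an affine space of dimension $3$. Hence
this stratum has at most one component of dimension $34$, which is then
rational, and the rest has dimension at most $33$.

Together with Proposition \ref{prop:special}, this shows that the locus of
type $\mathrm{IV_b}$ is the union of at most one unirational variety of
dimension $23$, consisting of ordinary surfaces, and a set of dimension at
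most $22$. The locus is non-empty by Theorem \ref{thm:structure}. By Lemma
\ref{lm:lower}, the variety of dimension $23$ exists and is dense. \qed

\medskip
{\bf Digression.} We finish by determining which values of $\chi$ occur.

\begin{proposition}\label{prop:geo}
There exists a minimal surface of general type with $c_1^2=9$, Euler
characteristic $\chi$, and canonical class divisible by $3$ in integral
cohomology if and only if $1\leq\chi\leq7$.
\end{proposition}

Proof. By Theorem \ref{thm:structure} and the inequality $\chi\geq1$, we
only need examples with $\chi=1,2,3$. For $\chi=1$, there are fake
projective planes with canonical class divisible by $3$ \cite[10.4]{PY}.
For $\chi=3$, divide the Fermat septic surface by the free action of
$\Z/7$ with weights $(0,1,2,3)$. The bundle $\OO(1)$ descends to some $L$,
and $K-3L$ is $7$-torsion, hence divisible by $3$.

For $\chi=2$, let $G\subset\mathrm{GL}_3(\C)$ be the group of order $27$
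generated by the cyclic permutation $\tau$ and
$\delta=\zeta\,\mathrm{diag}(1,\omega,\omega^2)$, where $\zeta^3=\omega$.
Let it act on $(x,y)\in\C^3\oplus\C^3$ by this representation and its
conjugate. Put $k_j(x)=\sum_ix_i^2x_{i+j}$, and let $H,H'$ be general
members of the Hesse pencil. Take general cubics in the three spaces
\[
\langle H(x),k_1(y)\rangle,\qquad\langle k_1(x),H'(y)\rangle,\qquad
\langle k_2(x),k_2(y)\rangle .
\]
They are invariant under $\tau$, and $\delta$ multiplies them by
$\omega,\omega^2,1$. Neither $k_1$ nor $k_2$ vanishes at a base point of
the Hesse pencil. So their intersection $Y\subset\PP^5$ misses the planes
$x=0$ and $y=0$, and the base loci of the three systems, with $H,H'$
varying, are pairwise disjoint outside these planes. Each of the three
cubics is smooth, so $Y$ is smooth by Bertini's theorem.

The elements of order $3$ in $G$ are the non-trivial $\omega^i\tau^j$. The
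central ones fix the two planes. The others fix lines spanned by
eigenvectors of $\tau$ in $x$ and in $y$. Since $k_1$ and $k_2$ do not
vanish on these eigenvectors, the general $Y$ misses the lines. Thus $G$
acts freely on $Y$, which has $K_Y^2=243$ and $\chi(\OO_Y)=54$. The
determinant of the action on $\C^6$ and the product of the three
characters are trivial. Hence $K_{Y/G}\sim3L$, where $L$ is the descent of
$\OO(1)$. \qed

\begin{thebibliography}{99}
\bibitem{AV} M. Artin and J.-L. Verdier, Reflexive modules over rational
double points, Math. Ann. 270 (1985).
\bibitem{BE} D. Buchsbaum and D. Eisenbud, Algebra structures for finite
free resolutions, and some structure theorems for ideals of codimension 3,
Amer. J. Math. 99 (1977).
\bibitem{Bu} R.-O. Buchweitz, On deformations of monomial curves, in
Lecture Notes in Math. 777, Springer, 1980.
\bibitem{BW} D. Burns and J. Wahl, Local contributions to global
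deformations of surfaces, Invent. Math. 26 (1974).
\bibitem{CE} G. Casnati and T. Ekedahl, Covers of algebraic varieties I,
J. Algebraic Geom. 5 (1996).
\bibitem{Ca} F. Catanese, Surfaces with $K^2=p_g=1$ and their period
mapping, in Lecture Notes in Math. 732, Springer, 1979.
\bibitem{CLP} F. Catanese, W. Liu, and R. Pignatelli, The moduli space of
even surfaces of general type with $K^2=8$, $p_g=4$ and $q=0$, J. Math.
Pures Appl. 101 (2014).
\bibitem{Di} E. Dias, Construction of algebraic covers, arXiv:1709.03341.
\bibitem{GW} S. Goto and K. Watanabe, On graded rings I, J. Math. Soc.
Japan 30 (1978).
\bibitem{Gr} G.-M. Greuel, On deformation of curves and a formula of
Deligne, in Lecture Notes in Math. 961, Springer, 1982.
\bibitem{Ho} E. Horikawa, Algebraic surfaces of general type with small
$c_1^2$, II, Invent. Math. 37 (1976).
\bibitem{Ko} K. Konno, Algebraic surfaces of general type with
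$c_1^2=3p_g-6$, Math. Ann. 290 (1991).
\bibitem{MPP} M. Mendes Lopes, R. Pardini, and R. Pignatelli, Surfaces
with canonical map of odd degree, arXiv:2604.09216.
\bibitem{Mum} D. Mumford, Theta characteristics of an algebraic curve,
Ann. Sci. \'Ecole Norm. Sup. 4 (1971).
\bibitem{Mu} M. Murakami, Surfaces with $c_1^2=9$ and $\chi=5$ whose
canonical classes are divisible by $3$, arXiv:2003.12995.
\bibitem{Ol} P. A. Oliverio, On even surfaces of general type with
$K^2=8$, $p_g=4$, $q=0$, Rend. Sem. Mat. Univ. Padova 113 (2005).
\bibitem{Pi} H. Pinkham, Deformations of algebraic varieties with $G_m$
action, Ast\'erisque 20 (1974).
\bibitem{PY} G. Prasad and S.-K. Yeung, Fake projective planes, Invent.
Math. 168 (2007).
\bibitem{Re} M. Reid, Surfaces with $p_g=0$, $K^2=1$, J. Fac. Sci. Univ.
Tokyo Sect. IA Math. 25 (1978).
\end{thebibliography}
\end{document}
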